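# Evolutional entanglement production in many-body systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entanglement produced by an evolution operator is found for systems with any number $N$ of parts. At short times it is quadratic in time, with an error per part that is bounded independently of $N$. For spins one-half with arbitrary fixed pair interactions, almost every choice of local fields removes the spectral resonances of all orders, if and only if the interaction graph is connected. The entanglement production, measured from the nearest product operator, then equals $\frac N2\ln2+O(\ln N)$ at most times. The time average of the measure based on partial traces is calculated up to an exponentially small error, and it can be negative and proportional to $N$.

**PACS numbers**: 03.65.Ud, 03.67.Bg

## 1. Introduction

Interactions turn product states into entangled ones. This ability belongs to the evolution operator $\hat U(t)=e^{-iHt}$ itself, and it can be quantified without choosing an initial state [1–3]. One way, proposed by Yukalov [3], is to compare an operator with a product of its partial traces.

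In Ref. [4], Yukalov and Yukalova applied this measure to the evolution of a bipartite system. They found quadratic growth as $t\to0$. For two Ising spins, they calculated the measure at all times and found periodic or quasiperiodic oscillations. The measure was discussed further in Ref. [5] and was recently used for two-qubit evolutions in Ref. [6]. Passing to many bodies raises a separate difficulty in each of the two regimes.

At short times, quadratic laws are also known for bipartite operator entanglement [7] and for the multipartite geometric entanglement [8] of states [9]. These are expansions for a fixed system. In a large system, $\hat U(t)$ is far from the identity already at $t\sim N^{-1/2}$. Cluster expansions control the overlap with a *given* product state for times independent of $N$ [10]. To find the entanglement, one has to control the overlaps with all product states at once.

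At long times, one needs to know which frequencies of the quasiperiodic motion are independent. If the spectrum has no resonances, time averages become averages over random phases [11–13]. The absence of a resonance in a family of Hamiltonians can be reduced to the nonvanishing of a polynomial [14]. In Ref. [15], this was used to exclude repeated levels and three-term arithmetic progressions under generic perturbations. Lee, Pilatowsky-Cameo, and Choi [16] recently excluded resonances of all orders for almost every local Hamiltonian. There the interaction coefficients are among the generic parameters. A prescribed interaction, such as that of the uniform Heisenberg or Ising model, lies in a set of measure zero, which that statement does not cover.

This paper treats both regimes. Theorem 1 gives the quadratic law uniformly in the system size, including the optimization over all products. Theorem 2 determines exactly which fixed pair interactions are made nonresonant by generic local fields alone. Theorem 3 gives the resulting long-time entanglement production.

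## 2. Measures of entanglement production

Let $\mathcal H=\bigotimes_{i=1}^N\mathcal H_i$ have finite dimension $D$. We write $\|\cdot\|$ for the vector and Hilbert–Schmidt norms and $\|\cdot\|_\infty$ for the operator norm. The measure of Refs. [3,4] is

$$
\varepsilon(\hat A)=\ln\frac{\|\hat A\|}{\|\hat A^\otimes\|},\qquad 
\hat A^\otimes=\frac{\bigotimes_i\hat A_i}{({\rm Tr}\,\hat A)^{N-1}},\qquad 
\hat A_i={\rm Tr}_{\mathcal H/\mathcal H_i}\hat A. \tag{1}
$$

The product $\hat A^\otimes$ need not be the product operator nearest to $\hat A$. We therefore also consider the geometric measure [8]

$$
G(\psi)=-\ln\max_\varphi\frac{|\langle\varphi|\psi\rangle|}{\|\psi\|}, \tag{2}
$$

where $\varphi$ runs over unit product vectors. Operators are vectors in the tensor product of the local operator spaces, so Eq. (2) also defines $G(\hat A)$. This is exactly expression (1) with $\hat A^\otimes$ replaced by the nearest product operator; compare the distance measures of Ref. [2]. It is nonnegative, vanishes only on products, and is unchanged by multiplication with local unitaries. We abbreviate $\varepsilon(t)=\varepsilon(\hat U(t))$ and $G(t)=G(\hat U(t))$.

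States and operators can be treated together. For a unit vector $\psi$ and a product $e=\bigotimes_ie_i$ of unit vectors, put

$$
P_i=(1-|e_i\rangle\langle e_i|)\otimes\bigotimes_{j\ne i}|e_j\rangle\langle e_j|,\qquad 
z=\langle e|\psi\rangle,\qquad \beta_i=\frac{\|P_i\psi\|}{|z|}. \tag{3}
$$

In the operator case, we use the scalar product $D^{-1}{\rm Tr}\,\hat A^\dagger\hat B$ and take $e_i=\hat1_i$ and $\psi=\hat U(t)$. Then $\hat U^\otimes=z^{1-N}\bigotimes_iu_i$, where the normalized partial trace $u_i$ has squared norm $|z|^2(1+\beta_i^2)$. Hence

$$
\varepsilon(t)=-\ln|z|-\frac12\sum_i\ln(1+\beta_i^2). \tag{4}
$$

## 3. Entangling at short times

Let the Hamiltonian be a sum of Hermitian terms acting on sets $X$ of at most $k$ parts,

$$
H=\sum_Xh_X,\qquad \sum_{X\ni i}\|h_X\|_\infty\le g\quad\text{for all } i. \tag{5}
$$

The geometry and the local dimensions are arbitrary. Let $H_{int}$ be the component of $H$ that is Hilbert–Schmidt orthogonal to all one-body operators, including the identity. Define

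$$
t_*=\frac1{2\cdot13^kg},\qquad v=\frac{{\rm Tr}\,H_{int}^2}{D},\qquad 
v_e=\Big\|\Big(1-|e\rangle\langle e|-\sum_iP_i\Big)He\Big\|^2 .
$$

**Theorem 1.** *If $s=|t|/t_*\le1/10$, then*

$$
\Big|\varepsilon(t)-\frac{vt^2}2\Big|\le2Ns^3,\qquad \Big|G(t)-\frac{vt^2}2\Big|\le2Ns^3, \tag{6}
$$

*and every initial product state $e$ satisfies*

$$
\Big|G(\hat U(t)e)-\frac{v_et^2}2\Big|\le2Ns^3. \tag{7}
$$

**Proof.** Left multiplication by $H$ is a Hamiltonian on the operator space that obeys Eq. (5) with the same $k$ and $g$. For $e=\hat1$ it has $v_e=v$. It is therefore enough to estimate $G(\psi)$ and the right-hand side of Eq. (4) for $\psi=\hat U(t)e$.

Let $a_i$ be bra vectors annihilating $e_i$, with norms $r_i$, and put

$$
f(a,t)=\Big[\bigotimes_i(\langle e_i|+a_i)\Big]\hat U(t)|e\rangle .
$$

Then $\exp(-G(\psi))$ is the supremum of $|f|/\prod_i\sqrt{1+r_i^2}$. The following lemma is proved in Appendix A. For qubits, it says that $\psi$ is a Lee–Yang tensor in the sense of Ref. [17].

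**Lemma 1.** *The function $f$ has no zeros for $r_i\le3$ and complex $|t|\le t_*$. The branch $L=\ln f$ with $L(a,0)=0$ satisfies $|L(0,t)|\le N\ln2$.*

*Reduction to bounded $a_i$.* Suppose that $r_i>2$. Write $f=f_0+f_1$, with $f_0$ independent of $a_i$ and $f_1$ linear in it. Rescale $a_i$ to norm 2 and choose its phase so that the two terms add in modulus. The new modulus $|f_0|+2|f_1|/r_i$ is at least $2/r_i$ times the old one. Doing this successively for all such $i$ gives

$$
\exp(-G(\psi))\le\max_{r_i\le2}\frac{|f(a,t)|}{\prod_iw(r_i)},\qquad w(r)=\min\{\sqrt{1+r^2},\,2\}. \tag{8}
$$

*Derivatives of $L$.* Let $\partial_i$ be the derivative in $a_i$ along a unit bra vector. The function $f$ is affine in $a_i$. So Lemma 1 gives $|\partial_iL|\le1$ whenever $r_i\le2$ and the other $r_j\le3$. Since $\partial_iL$ vanishes at $t=0$, the Schwarz lemma improves this to $|\partial_iL|\le s$. At $a=0$ the zero-free radius is 3, and the same argument gives

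$$
\beta_i\le s/3 \tag{9}
$$

for all complex $|t|\le t_*$.

Now let all $r_j\le2$. Shift every $a_j$ with $j\ne i$ by $\zeta e^{i\phi_j}$ times its unit direction, where $|\zeta|\le1$. The Cauchy estimate in $\zeta$, with suitable phases $\phi_j$, yields $\sum_{j\ne i}|\partial_j\partial_iL|\le s$. Also $|\partial_i^2L|=|\partial_iL|^2\le s$. The symmetric matrix of second derivatives thus has absolute row sums at most $2s$, and Taylor's formula gives

$$
\Big|L(a,t)-L(0,t)-\sum_i\ell_i(a_i)\Big|\le s\sum_ir_i^2. \tag{10}
$$

Here $\ell_i$ is a linear form of norm $\beta_i$.

*Optimization.* By Eqs. (8) and (10),

$$
-G(\psi)\le\ln|z|+\sum_i\max_{0\le r\le2}\big[\beta_ir+sr^2-\ln w(r)\big].
$$

The function $\ln w$ is concave in $r^2$, so $\ln w(r)\ge r^2\ln2/4\ge0.173\,r^2$. The bracket is therefore negative for $r>14\beta_i$. For $r\le14\beta_i\le14s/3$, we have $\ln w(r)\ge r^2/2-r^4/4\ge(1/2-s)r^2$. The maximum is then at most

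$$
\frac{\beta_i^2}{2(1-4s)}\le\frac{\beta_i^2}2+\frac{10}3s\beta_i^2 .
$$

Conversely, choosing $r_i=\beta_i$ and $\ell_i(a_i)=\beta_i^2$ in Eq. (10) gives $-G(\psi)\ge\ln|z|+(1/2-s)\sum_i\beta_i^2$. With Eq. (9), we obtain

$$
\Big|G(\psi)+\ln|z|+\frac12\sum_i\beta_i^2\Big|\le0.4Ns^3. \tag{11}
$$

The same inequality holds with expression (4) in place of $G(\psi)$, because $|\beta^2-\ln(1+\beta^2)|\le\beta^4/2$.

*Expansion in time.* Lemma 1 and the Cauchy estimates give, for real $t$,

$$
\Big|\ln|z|+\frac{t^2}2\big(\|He\|^2-\langle e|H|e\rangle^2\big)\Big|\le\frac{Ns^3\ln2}{1-s}\le0.8Ns^3. \tag{12}
$$

The holomorphic vector $P_i\psi/z$ has norm at most $1/3$ for $|t|\le t_*$. Its first Taylor term $-itP_iHe$ thus has norm at most $s/3$, and the remainder has norm at most $s^2/2.7$. Together with Eq. (9), this gives $|\beta_i^2-t^2\|P_iHe\|^2|\le s^3/4$. The projectors $|e\rangle\langle e|$ and $P_i$ are mutually orthogonal, so Eqs. (11) and (12) now prove the theorem. ∎

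When $v$ is proportional to $N$, as for a lattice with interactions of fixed strength, the relative error in Eq. (6) is $O(|t|)$ uniformly in $N$. The constants have not been optimized.

## 4. Resonant and nonresonant Hamiltonians

**Definition.** *A Hamiltonian with eigenvalues $E_1,\dots,E_D$, counted with multiplicity, is nonresonant if $\sum_\alpha c_\alpha E_\alpha\ne0$ for every nonzero integer vector $c$ with $\sum_\alpha c_\alpha=0$.*

Its evolution then has $D-1$ independent frequencies $E_\alpha-E_1$, the largest possible number. Consider $N$ spins one-half,

$$
H(b)=V+\sum_i\mathbf b_i\cdot\boldsymbol\sigma_i,\qquad 
V=\sum_{i<j}\boldsymbol\sigma_i\cdot J_{ij}\boldsymbol\sigma_j, \tag{13}
$$

where the $J_{ij}$ are arbitrary real $3\times3$ matrices. The interaction graph joins $i$ and $j$ when $J_{ij}\ne0$.

**Theorem 2.** *Fix $V$. If the interaction graph is connected, then $H(b)$ is nonresonant for all $b\in\mathbb R^{3N}$ outside a countable union of proper algebraic subsets, and hence for almost every $b$. If the graph is disconnected, then $H(b)$ is resonant for every $b$.*

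The proof removes the spins one at a time by freezing them in a strong field. It uses an elementary fact.

**Lemma 2.** *Let $\phi$ be smooth on $\mathbb R^3\setminus\{0\}$ and homogeneous of degree zero. If $\partial_{y_1}\cdots\partial_{y_r}\phi=0$ for nonzero vectors $y_j$, then $\phi$ is constant.*

**Proof.** For $r\ge2$, the function $\partial_{y_2}\cdots\partial_{y_r}\phi$ is constant on the lines parallel to $y_1$ that miss the origin, and it decays at infinity. It therefore vanishes, which lowers $r$. For $r=1$, on the same lines $\phi(\mathbf b)=\lim_{\lambda\to\infty}\phi(\mathbf b+\lambda y_1)=\phi(y_1)$. The case $r=0$ is trivial. ∎

Put $\omega_i=|\mathbf b_i|$. Without interactions, the levels are $\nu\cdot\omega=\sum_i\nu_i\omega_i$, with $\nu\in\{\pm1\}^N$. Let $\Omega$ be the open set of fields for which these numbers differ pairwise by more than $2\|V\|_\infty$. By Weyl's inequality, for $b\in\Omega$ exactly one eigenvalue $E_\nu(b)$ lies within $\|V\|_\infty$ of $\nu\cdot\omega$. It is simple and real analytic in $b$. To make the induction close, we prove a statement about derivatives of these functions.

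**Lemma 3.** *Let the graph be connected, and let $\mathcal D=\partial_{y_1}\cdots\partial_{y_m}$, with $m\ge0$ and nonzero $y_j\in\mathbb R^{3N}$. If real constants $c_\nu$ satisfy*

$$
\mathcal D\sum_\nu c_\nu E_\nu(b)=0 \tag{14}
$$

*on a nonempty open subset of $\Omega$, then all $c_\nu$ are equal.*

**Proof.** *Extension to all of $\Omega$.* By analyticity, Eq. (14) holds on a component $\Omega_0$ of $\Omega$. This component is invariant under rotations of each $\mathbf b_i$ and under $b\mapsto b/\lambda$ with $0<\lambda\le1$. Let $E_\nu(b,\lambda)$ be the eigenvalues with $V$ replaced by $\lambda V$. They are jointly analytic for $b\in\Omega$ and $\lambda\in[-1,1]$. Since $E_\nu(b,\lambda)=\lambda E_\nu(b/\lambda)$ for $0<\lambda\le1$, they also obey Eq. (14) on $\Omega_0$. So do their Taylor coefficients at $\lambda=0$.

By Rayleigh–Schrödinger theory [18], these coefficients are built from $V$, the projectors $\bigotimes_i(1+\nu_i\mathbf b_i\cdot\boldsymbol\sigma_i/\omega_i)/2$, and the differences of the levels $\nu\cdot\omega$. Each coefficient, and each of its derivatives, is thus given throughout $\Omega$ by one rational expression in the $\mathbf b_i$ and $\omega_i$. At fixed field directions, it is rational in $\omega$. An identity between such expressions extends from $\Omega_0$ to $\Omega$. Analyticity in $\lambda$ then gives Eq. (14) on all of $\Omega$, with the same labels $\nu$.

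*One spin.* Here $E_\pm=\pm|\mathbf b|$. If $c_+\ne c_-$, then $\mathcal D$ annihilates $|\mathbf b|$, and hence also the nonconstant function $\partial_y|\mathbf b|=y\cdot\mathbf b/|\mathbf b|$, where $y\neq0$. This contradicts Lemma 2.

*Freezing a spin.* Let $N\ge2$ and assume the lemma for $N-1$ spins. Choose a spin whose removal leaves the graph connected, and number it $N$. Primes will refer to the remaining system. Write $\mathbf b_N=\omega_N\mathbf n$ and

$$
x(\mathbf n)=(J_{1N}\mathbf n,\dots,J_{N-1,N}\mathbf n)\in\mathbb R^{3(N-1)} .
$$

The linear map $x$ is nonzero, since the full graph is connected. Let $\kappa=\|V\|_\infty+\|V'\|_\infty+\sum_i\|J_{iN}\|_\infty$. Take a ball $B$ of fields $b'$ on which the numbers $\nu'\cdot\omega'$ differ by more than $2\kappa$. For $b'\in B$, we have $b'\pm x(\mathbf n)\in\Omega'$ for all unit $\mathbf n$, and $b\in\Omega$ for large $\omega_N$.

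Put $\eta=1/\omega_N$ and $W=H-\mathbf b_N\cdot\boldsymbol\sigma_N$. The spectral projectors $\Pi_\pm$ of $\eta H=\mathbf n\cdot\boldsymbol\sigma_N+\eta W$ onto the eigenvalues near $\pm1$ are analytic in $(b',\mathbf n,\eta)$ for small $\eta$. Since $\Pi_\pm(\mathbf n\cdot\boldsymbol\sigma_N\mp1)\Pi_\pm=O(\eta^2)$, the operator $\Pi_\pm(H\mp\omega_N)\Pi_\pm$ is analytic at $\eta=0$. There it equals $\Pi_\pm W\Pi_\pm$, which acts on the range of $\Pi_\pm$ as $H'(b'\pm x(\mathbf n))$. That operator has a simple spectrum, so

$$
E_{\nu',\pm}(b)=\pm\omega_N+E'_{\nu'}(b'\pm x(\mathbf n))+\eta R_{\nu',\pm}(b',\mathbf n,\eta), \tag{15}
$$

with $R$ analytic at $\eta=0$. The labels on the two sides agree by the choice of $\kappa$.

We may append to $\mathcal D$ a derivative acting only on $b'$, which removes the terms $\pm\omega_N$. Split each direction as $y_j=(y_j',y_j'')$, with $y_j''$ referring to $\mathbf b_N$. Let $\mathcal D''$ be the product of the $r$ derivatives with $y_j'=0$. Let $\mathcal D'$ be the product of the $\partial_{y_j'}$ over the other $j$. Every derivative of a function of $\mathbf n$ and $\eta$ with respect to $\mathbf b_N$ brings a factor $\eta$. The terms of order $\eta^r$ in Eq. (14) therefore give

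$$
\mathcal D''\big[F_+(b'+x(\mathbf n))+F_-(b'-x(\mathbf n))\big]=0,\qquad 
F_\pm=\mathcal D'\sum_{\nu'}c_{\nu',\pm}E'_{\nu'} .
$$

By Lemma 2, the expression in brackets does not depend on $\mathbf n$.

*Separating the two terms.* Choose orthonormal $\mathbf w_1,\mathbf w_2$ with $x_j=x(\mathbf w_j)\ne0$. Put $\mathbf n_0=\mathbf w_1\times\mathbf w_2$ and $\mathbf n_\theta=\mathbf n_0\cos\theta+\mathbf w_2\sin\theta$. The vector $\mathbf w_1$ is tangent to the unit sphere at every $\mathbf n_\theta$. Differentiating the bracket along it gives

$$
(\partial_{x_1}F_+)(b'+x(\mathbf n_\theta))=(\partial_{x_1}F_-)(b'-x(\mathbf n_\theta)). \tag{16}
$$

Differentiation of Eq. (16) in $b'$ along $x_2$ shows that the two quantities $(\partial_{x_2}\partial_{x_1}F_\pm)(b'\pm x(\mathbf n_0))$ are equal. Differentiation in $\theta$ at zero shows that they are opposite. Thus $\partial_{x_2}\partial_{x_1}F_\pm$ vanishes on the open set $B\pm x(\mathbf n_0)\subset\Omega'$.

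By the induction hypothesis, $c_\nu$ depends only on $\nu_N$. A spanning tree has at least two leaves, and either can serve as the frozen spin, because Eq. (14) holds on all of $\Omega$. So $c_\nu$ also depends only on a different $\nu_j$, and it is constant. ∎

**Proof of Theorem 2.** Let the graph be connected, and let $c$ be a nonzero integer vector with zero sum. As in Refs. [14–16], form the product over all permutations,

$$
\prod_\pi\sum_\alpha c_{\pi(\alpha)}E_\alpha(b).
$$

It is a symmetric polynomial in the eigenvalues, and hence a polynomial in $b$. On a component of $\Omega$, each factor is analytic and not identically zero, by Lemma 3 with $m=0$. So the polynomial is nonzero. There are countably many vectors $c$, which proves the first assertion.

If the graph is disconnected, the levels are sums $E_{\alpha\beta}=E'_\alpha+E''_\beta$, and $E_{11}+E_{22}=E_{12}+E_{21}$. ∎

The restriction to pair interactions cannot simply be dropped. For three spins with $V=\sigma_1^z\sigma_2^z\sigma_3^z$, time reversal sends $H(b)$ to $-H(b)$. The spectrum is then symmetric about zero, and so is resonant for all fields.

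## 5. Entangling at long times

We denote the infinite-time average by an overline. The fraction of times occupied by a set means its upper density in $[0,\infty)$. For eigenvectors $|\alpha\rangle$ of $H$, define

$$
\mathbf m_{i\alpha}=\langle\alpha|\boldsymbol\sigma_i|\alpha\rangle,\qquad 
Q_i=\frac1D\sum_\alpha\mathbf m_{i\alpha}\mathbf m_{i\alpha}^{T},\qquad 
\Phi(Q)=\int_0^\infty\Big[1-\frac1{\det(1+uQ)}\Big]\frac{du}{u(1+u)} .
$$

**Theorem 3.** *Let $H$ be a nonresonant Hamiltonian of $N\ge3$ spins one-half. In particular, $H$ can be Hamiltonian (13) with any connected interaction and almost any fields. Then the following statements hold, with absolute constants.*

*(a) For $x>0$, outside a fraction $4(4N+1)^{-N}+Ce^{-2x}$ of times,*

$$
-\frac12\ln\big[72N\ln(4N+1)\big]<G(t)-\frac N2\ln2<x. \tag{17}
$$

*Moreover, $\overline G=\frac N2\ln2+O(\ln N)$.*

*(b) Let the factors of $e$ be independent and uniformly distributed. With probability at least $1-1/N$, we have $G(\hat U(t)e)\ge\frac N6\ln2-O(\ln N)$ outside a fraction $4(4N+1)^{-N}$ of times.*

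*(c) The time average of measure (1) exists and, with Euler's constant $\gamma$, is*

$$
\overline\varepsilon=\frac12\Big[N\ln2+\gamma-\sum_i\Phi(Q_i)\Big]+O(N^22^{-N/3}). \tag{18}
$$

**Proof.** None of the quantities depends on the overall phase of $\hat U$. By the Kronecker–Weyl theorem, we may replace the factors $e^{-iE_\alpha t}$ by independent uniform phase factors $\xi_\alpha$. This gives the time averages of continuous functions and bounds the fraction of time spent in closed sets. The logarithmic singularities of $\varepsilon$ are treated in Appendix B.

We begin with a net argument of the kind used for random states in Ref. [19]. Let $\psi=\sum_\alpha\xi_\alpha\psi_\alpha$ be a unit vector in a product of $N$ spaces of dimension at most 4. Suppose that $\sum_\alpha|\langle\varphi|\psi_\alpha\rangle|^2\le\rho$ for every unit $\varphi$. The inequality $\mathbb E\exp(\lambda\,{\rm Re}\,\xi_\alpha)\le\exp(\lambda^2/4)$, applied to real and imaginary parts, gives

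$$
\mathbb P\big(|\langle\varphi|\psi\rangle|\ge y\big)\le4\exp(-y^2/2\rho).
$$

Each local unit sphere has a $1/(2N)$-net of at most $(4N+1)^8$ points. Replacing the factors of a maximizing product by net points, one at a time, changes its overlap by at most half the maximum. Taking $y^2=18\rho N\ln(4N+1)$ and a union bound, we find

$$
\exp(-2G(\psi))<72\rho N\ln(4N+1), \tag{19}
$$

except with probability at most $4(4N+1)^{-N}$.

(a) Take $\psi_\alpha=|\alpha\rangle\langle\alpha|/\sqrt D$, with the unnormalized Hilbert–Schmidt product. Then $\rho=1/D$, and Eq. (19) is the lower bound in Eq. (17). For the upper bound, introduce

$$
Y_0=\frac1{\sqrt D}\sum_\alpha\xi_\alpha,\qquad \mathbf Y_i=\frac1{\sqrt D}\sum_\alpha\xi_\alpha\mathbf m_{i\alpha}.
$$

The overlap with the identity gives $G\le\frac12\ln D-\ln|Y_0|$. The probability density of $Y_0$ is bounded by an absolute constant (Appendix B), so $\mathbb P(|Y_0|\le e^{-x})\le Ce^{-2x}$. The two tail bounds and $G\ge0$ give the average.

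(b) Take $\psi_\alpha=\langle\alpha|e\rangle|\alpha\rangle$ and $\rho=\max_\alpha|\langle\alpha|e\rangle|^2$. We use a moment estimate similar to the effective-dimension bound of Ref. [14]. The average of $(|e_i\rangle\langle e_i|)^{\otimes3}$ is one quarter of a projector. Hence $\mathbb E\rho^3\le\sum_\alpha\mathbb E|\langle\alpha|e\rangle|^6\le2^{-N}$. By Markov's inequality, $\rho^3\le N2^{-N}$ with probability at least $1-1/N$. Now apply Eq. (19).

(c) Equation (4) becomes

$$
2\varepsilon=\ln D-\ln|Y_0|^2-\sum_i\ln\frac{|Y_0|^2+|\mathbf Y_i|^2}{|Y_0|^2}. \tag{20}
$$

By Appendix B, replacing the $\xi_\alpha$ with standard complex Gaussians changes the mean of each logarithm by $O(D^{-1/3}\ln D)$. After this replacement, $Y_0$ is independent of $\mathbf Y_i$, since $\sum_\alpha\mathbf m_{i\alpha}={\rm Tr}\,\boldsymbol\sigma_i=0$. Also,

$$
\mathbb E\ln|Y_0|^2=-\gamma,\qquad \mathbb Ee^{-u|Y_0|^2}=\frac1{1+u},\qquad \mathbb Ee^{-u|\mathbf Y_i|^2}=\frac1{\det(1+uQ_i)} .
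$$

The formula $\ln(q/p)=\int_0^\infty(e^{-up}-e^{-uq})\,du/u$ shows that the $i$th term of the sum in Eq. (20) has mean $\Phi(Q_i)$. This gives Eq. (18). ∎

The leading term of $\overline G$ is independent of the interaction strength and of the eigenvectors. In contrast, $\overline\varepsilon$ depends on the polarization of single spins in the eigenstates.

## 6. Heisenberg and Ising systems

Let $\mathbf S_i=\boldsymbol\sigma_i/2$, and place the interaction considered in Ref. [4] on the $N_b$ bonds of a connected lattice of bounded degree:

$$
V=\sum_{\langle ij\rangle}\big[2JS_i^zS_j^z+J_1(S_i^+S_j^-+S_i^-S_j^+)\big].
$$

For bounded fields, Theorem 1 shows that both $\varepsilon(t)$ and $G(t)$ equal

$$
\frac{N_b}8(J^2+2J_1^2)\,t^2+O(N|t|^3)
$$

on a time interval independent of $N$. For $N_b=1$, this is the result of Ref. [4]. Unless $J=J_1=0$, Theorems 2 and 3 apply with probability one after any random change of the fields that has a joint density, however small the change.

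Measure (1) has been described as semipositive [6]. This property fails. For any connected interaction, take fields with distinct levels $\nu\cdot\omega$ and multiply them by a large factor. The eigenvectors tend to products of spins aligned with or against the fields. Each $Q_i$ then tends to a rank-one projector, and $\Phi(Q_i)\to\int_0^\infty(1+u)^{-2}du=1$. For each $N\ge3$, there is therefore a nonempty open set of fields on which, almost everywhere,

$$
\overline\varepsilon=-\frac N2(1-\ln2)+O(1),\qquad \overline G=\frac N2\ln2+O(\ln N). \tag{21}
$$

Negative values occur already for two Ising spins, $H=-h_1S_1^z-h_2S_2^z+2JS_1^zS_2^z$. With $C_j=\cos(h_jt)$, summing the diagonal entries of $\hat U$ gives

$$
|{\rm Tr}\,\hat U|^2=4[1+C_1C_2+(C_1+C_2)\cos Jt],\qquad \|\hat U_{1,2}\|^2=4(1+C_{2,1}\cos Jt).
$$

Hence

$$
\varepsilon(t)=\frac12\ln\Big[1+\frac{C_1C_2\sin^2Jt}{(1+C_1\cos Jt)(1+C_2\cos Jt)}\Big]. \tag{22}
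$$

For $h_1=h_2$, this is the nonnegative expression of Ref. [4]. For unequal fields, it is negative whenever $C_1C_2<0$ and $\sin Jt\ne0$.

## 7. Conclusion

The quadratic growth of evolutional entanglement production holds uniformly in the number of parts. In this regime, the product of partial traces gives the same leading term as the nearest product operator.

For spins one-half with any fixed connected pair interaction, generic local fields suffice to give the evolution all $2^N-1$ independent frequencies. The entanglement production per spin, measured from the nearest product operator, then tends to $\frac12\ln2$ at most times as $N$ grows. The partial-trace measure has the average (18), which can be extensively negative, so at long times it does not reliably quantify entanglement.

The long-time statements take the infinite-time limit at fixed $N$. They do not estimate how soon this regime is reached, and they do not cover special fields, such as exactly uniform ones.

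## Appendix A. Absence of zeros at short times

We prove Lemma 1 by a standard polymer expansion [10,20]. Fix $a$ with $r_i\le3$ and put $\chi(\hat A)=[\bigotimes_i(\langle e_i|+a_i)]\hat A|e\rangle$. This functional satisfies $\chi(1)=1$ and factorizes over disjoint supports. If $\hat A$ acts on a set $S$, then $|\chi(\hat A)|\le K^{|S|}\|\hat A\|_\infty$, with $K=\sqrt{10}$.

For a set $\Lambda$ of parts, let $Z_\Lambda=\chi(\exp(-it\sum_{X\subset\Lambda}h_X))$. For a family $F$ of sets $X$, let $W(F)$ collect the terms of the exponential series in which exactly the members of $F$ occur. Then

$$
|W(F)|\le\prod_{X\in F}K^k\big(e^{|t|\|h_X\|_\infty}-1\big).
$$

Call two sets adjacent when they intersect. The weight $W(F)$ factorizes over the connected components of $F$, since operators with disjoint supports commute. Let $\bar F$ be the union of the members of $F$. For $i\in\Lambda$, it follows that

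$$
Z_\Lambda=Z_{\Lambda\setminus i}+\sum_{F\ {\rm connected},\ i\in\bar F\subset\Lambda}W(F)Z_{\Lambda\setminus\bar F}. \tag{A1}
$$

Put $y_X=(2K)^k(e^{|t|\|h_X\|_\infty}-1)$. For $|t|\le t_*$,

$$
2^k\sum_{X\ni i}y_X\le13^k(e^{gt_*}-1)<\ln2 .
$$

Let $S_m$ be the maximum over $i$ of $1+\sum_F\prod_{X\in F}y_X$, where $F$ runs over connected families with at most $m$ members and $i\in\bar F$. Remove from such a family the members containing $i$. The remaining components attach to the removed members at distinct parts. Hence

$$
S_{m+1}\le\max_i\prod_{X\ni i}(1+y_XS_m^k).
$$

Starting from $S_0=1$, we get $S_m\le2$ for all $m$.

We now show by induction on $|\Lambda|$ that $Z_\Lambda\ne0$ and $|Z_\Lambda/Z_{\Lambda\setminus i}-1|\le1/2$. We have $Z_\emptyset=1$. The induction hypothesis gives $|Z_{\Lambda\setminus\bar F}/Z_{\Lambda\setminus i}|\le2^{|\bar F|-1}$, so Eq. (A1) yields

$$
\Big|\frac{Z_\Lambda}{Z_{\Lambda\setminus i}}-1\Big|\le\frac12\sum_F\prod_{X\in F}y_X\le\frac12 .
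$$

Thus $f$ is a product of $N$ ratios, each within $1/2$ of unity. Their principal logarithms vanish at $t=0$ and have modulus at most $\ln2$. This proves Lemma 1.

## Appendix B. Averages of logarithms

*Bounded density.* The characteristic function of $Y_0$ at a wave vector of length $q$ is $J_0(q/\sqrt D)^D$, where $J_0$ is the Bessel function. There is a constant $c>0$ with $|J_0(q)|\le(1+cq^2)^{-1/4}$. This follows from $J_0(q)=1-q^2/4+O(q^4)$, from $|J_0(q)|<1$ for $q>0$, and from $J_0(q)=O(q^{-1/2})$ at infinity. For $D\ge8$,

$$
\int_0^\infty|J_0(q/\sqrt D)|^Dq\,dq\le\frac{2D}{c(D-4)}\le\frac4c .
$$

Fourier inversion bounds the density of $Y_0$ by an absolute constant.

*Gaussian replacement.* Let $Y$ be either $Y_0$ or $(Y_0,\mathbf Y_i)$. It is a linear combination of the $\xi_\alpha$ with coefficients of norm at most $\sqrt{2/D}$. The fourth derivatives of $\ln(\delta^2+|Y|^2)$ are $O(\delta^{-4})$. A uniform phase factor and a standard complex Gaussian have the same moments through third order. Replacing the variables one at a time, as in Lindeberg's method, therefore changes the mean of this function by $O(\delta^{-4}/D)$. Next,

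$$
0\le\ln(\delta^2+|Y|^2)-\ln|Y|^2\le\ln(1+\delta^2/|Y_0|^2).
$$

In both ensembles $Y_0$ has bounded density, so the right-hand side has mean $O(\delta^2\ln(1/\delta))$. The choice $\delta=D^{-1/6}$ gives the total error $O(D^{-1/3}\ln D)$.

*Existence of the time averages.* The Turán–Nazarov inequality [21] states that a sum $p$ of $D$ exponentials with real frequencies satisfies

$$
\max_{[0,1]}|p|\le(C/|A|)^{D-1}\sup_A|p|
$$

for every set $A\subset[0,1]$ of positive measure $|A|$. Apply it to $p(u)=\sum_\alpha\xi_\alpha e^{-iE_\alpha u}$. Since the levels are distinct, compactness gives a positive lower bound on $\max_{[0,1]}|p|$ that is uniform in the phases. So, in every unit time interval, the set where $|Y_0|\le\delta$ has measure at most $C_H\delta^{1/(D-1)}$, with $C_H$ depending only on $H$.

Because $|Y_0|\le|Y|\le\sqrt{2D}$, the function $\ln|Y|$ is uniformly integrable over these intervals. We apply the Kronecker–Weyl theorem to the continuous function $\max\{\ln|Y|,-M\}$ and let $M\to\infty$. This shows that the time average of $\ln|Y|$ exists and equals its phase average.

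## References

1. P. Zanardi, C. Zalka, and L. Faoro, Phys. Rev. A **62**, 030301 (2000).
2. M.A. Nielsen et al., Phys. Rev. A **67**, 052301 (2003).
3. V.I. Yukalov, Phys. Rev. Lett. **90**, 167905 (2003); Phys. Rev. A **68**, 022109 (2003).
4. V.I. Yukalov and E.P. Yukalova, *Evolutional entanglement production*, arXiv:1511.09006.
5. V.I. Yukalov and E.P. Yukalova, *Entanglement production by evolution operator*, arXiv:1705.04850.
6. C. Cafaro and J. Schneeloch, *Geometric aspects of entanglement generating Hamiltonian evolutions*, arXiv:2601.10662.
7. P. Zanardi, E. Dallas, F. Andreadakis, and S. Lloyd, Quantum **8**, 1406 (2024).
8. A. Shimony, Ann. N.Y. Acad. Sci. **755**, 675 (1995); T.-C. Wei and P.M. Goldbart, Phys. Rev. A **68**, 042307 (2003).
9. Q. Chen and E.R. Livine, *Intertwiner entanglement excitation and holonomy operator*, arXiv:2204.03093.
10. D.S. Wild and Á.M. Alhambra, PRX Quantum **4**, 020340 (2023).
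11. Y. Nakata, P.S. Turner, and M. Murao, *Phase-random states*, arXiv:1111.2747.
12. L. Campos Venuti, J. Odavić, and A. Hamma, *Integrability and chaos via fractal analysis of spectral form factors*, arXiv:2505.05199.
13. O. Martin, S.N. Majumdar, and L. Foini, *Airy distribution of the quenched spectral form factor in non-interacting fermions*, arXiv:2610.41393.
14. Y. Huang and A.W. Harrow, *Instability of localization in translation-invariant systems*, arXiv:1907.13392.
15. J. Basso, S. Ganguly, A. Sinclair, N. Srivastava, Z. Stier, and T.-D. Vuong, *On quantum to classical comparison for Davies generators*, arXiv:2510.07267.
16. W. Lee, S. Pilatowsky-Cameo, and S. Choi, *Sustained growth of quantum circuit complexity in many-body Hamiltonian dynamics*, arXiv:2609.26885.
17. B. Wong, S. Bravyi, D. Gosset, and Y. Liu, *Lee-Yang tensors and Hamiltonian complexity*, arXiv:2602.03605.
18. T. Kato, *Perturbation Theory for Linear Operators* (Springer, Berlin, 1966), Chap. II.
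19. D. Gross, S.T. Flammia, and J. Eisert, Phys. Rev. Lett. **102**, 190501 (2009).
20. R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).
21. F.L. Nazarov, St. Petersburg Math. J. **5**, 663 (1994).
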